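\documentclass[a4paper,journal,onecolumn,draftclsnofoot,11pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\Sigma\Delta}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]

\begin{document}

\title{A Short Proof of the Decimation Theorem for Sigma-Delta Quantization of Bandlimited Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Daubechies and Saab that decimating the output of a stable $r$th order Sigma-Delta ($\sd$) quantizer yields an error that is exponentially small in the bit-rate. The averaging filter and its inverse cancel exactly in the error, so the reconstruction kernel never has to be estimated. What remains is the $r$th difference of a bounded bandlimited function. As in the original proof, the constant is uniform when the decimated rate stays a fixed distance above the Nyquist rate. We show that this condition, which the original statement omits, is necessary, and that the loss near the Nyquist rate is logarithmic.
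\end{abstract}

\section{Introduction}

An analog-to-digital converter samples a signal, quantizes the samples, and often re-encodes the result to save bits. In Sigma-Delta ($\sd$) conversion \cite{IY} the quantizer may have only two levels, and accuracy comes from sampling at $\lambda$ times the Nyquist rate, with $\lambda$ large. The raw output is long: a scheme of order $r$ spends $\lambda$ bits per Nyquist interval to reach an error of order $\lambda^{-r}$. It is therefore usually \emph{decimated}, that is, averaged over blocks and then down-sampled. Daubechies and Saab \cite{DS} proved that about $r\log_2\lambda$ bits per Nyquist interval then suffice for the same order of accuracy.

Their reconstruction kernel has to undo the averaging, and most of their proof goes into bounding the inverse filter in $L^1$. In this note we observe that no such bound is needed. Summation by parts transfers the averaging from the bits to the kernel, where it cancels the inverse filter. The resulting proof also gives a smaller error bound.

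\subsection{Preliminaries}
We write $\hat f(\omega)=\int_\R f(t)e^{-i\omega t}dt$ and call the support of $\hat f$ the spectrum of $f$. Let $B_\pi$ consist of the real functions $f\in L^2(\R)$ with spectrum in $[-\pi,\pi]$ and $|f(t)|<1$ for all $t$.

Fix $c>1$ and a low-pass kernel $g$, with $\hat g$ smooth, real and even, $\hat g=1$ on $[-\pi,\pi]$, and $\hat g(\omega)=0$ for $|\omega|\ge c\pi$. Set
\begin{equation}\label{eq:K}
K:=\sup_{t\in\R,\ 0<h\le1}\ h\sum_{n\in\Z}|g(t-nh)|.
\end{equation}
This is finite because $g$ is a Schwartz function. Letting $h\to0$ shows that $K\ge\hat g(0)=1$.

We use two textbook facts. The first is the sampling formula. If $\lambda'>1$, $F\in L^2(\R)$ has spectrum in $[-\pi,\pi]$, and $\psi$ is a Schwartz function with spectrum in $[-\lambda'\pi,\lambda'\pi]$, then
\begin{equation}\label{eq:sampling}
\frac1{\lambda'}\sum_{n\in\Z}F(n/\lambda')\,\psi(t-n/\lambda')=(F*\psi)(t).
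\end{equation}
This is Poisson summation for the Schwartz function $x\mapsto F(x)\psi(t-x)$, whose spectrum lies in $(-2\pi\lambda',2\pi\lambda')$. The second is Bernstein's inequality \cite[Ch.~11]{Boas}. If $V$ is bounded and has spectrum in $[-\sigma,\sigma]$, in the sense of distributions, then
\begin{equation}\label{eq:bernstein}
\|V'\|_\infty\le\sigma\|V\|_\infty.
\end{equation}

\subsection{$\sd$ quantization and prior work}
A one-bit $\sd$ scheme of order $r\ge1$ turns the samples of $f\in B_\pi$ into bits $q_k\in\{\pm1\}$ and states $u_k\in\R$ that satisfy
\begin{equation}\label{eq:state}
f(k/\lambda)-q_k=(\Delta^ru)_k,\qquad k\in\Z,
\end{equation}
where $(\Delta u)_k=u_k-u_{k-1}$. It is \emph{stable} if $\|u\|_\infty\le C_{\sd}$ for a constant that depends only on the scheme. The basic example is the greedy first order scheme, $q_k=\operatorname{sign}(u_{k-1}+f(k/\lambda))$ with $\operatorname{sign}(0)=1$. Each of its steps maps the state interval $[-1,1)$ bijectively onto itself. It can thus be run in both directions from any $u_0\in[-1,1)$, and $C_{\sd}=1$.

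Daubechies and DeVore \cite{DD} constructed stable schemes of every order, and obtained the error bound $O(\lambda^{-r})$ by moving $\Delta^r$ onto the kernel. G\"unt\"urk \cite{G} and Deift, G\"unt\"urk and Krahmer \cite{DGK} reached exponential accuracy in $\lambda$, with a small exponent, by letting $r$ grow with $\lambda$. On the engineering side, Hogenauer \cite{H} realized repeated block averaging as a cascade of integrators and differences, and Candy \cite{Candy} studied decimation under a random model for the quantization error.

The closest work is \cite{DS}, which contains the only earlier proof of the theorem that we know. Lin \cite{Lin1,Lin2} proved analogues for finite frames, in which the inverse filter is again estimated, there through a lower frame bound. From \cite{DS} we keep the kernel (up to the choice of cutoff), the separation of signal from noise, and the count of bits. We also keep the telescoping identity \eqref{eq:telescope}, which already underlies \cite{H}. Bernstein's inequality is a standard way to track the dependence on $r$ in this subject (cf.\ \cite{G}). The new step is the cancellation \eqref{eq:cancel}, which replaces Lemma~2 of \cite{DS} and the estimates built on it.

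\section{Main result}
Let $\rho\ge0$ be an integer, and put $N:=2\rho+1$ and $\lambda':=\lambda/N$. Define the block average and the decimated sequence by
\[
(Sh)_k:=\frac1N\sum_{m=-\rho}^{\rho}h_{k-m},\qquad \tilde q_n:=(S^rq)_{Nn}.
\]
Given a kernel $\tilde g$, the reconstruction is
\begin{equation}\label{eq:rec}
\tilde f(t):=\frac1{\lambda'}\sum_{n\in\Z}\tilde q_n\,\tilde g(t-n/\lambda').
\end{equation}

\begin{theorem}\label{thm:main}
Let $\lambda'\ge c>1$, and let $q$ be the output of a stable one-bit $\sd$ scheme of order $r$ applied to $f\in B_\pi$. Put $C:=\pi K$.
\begin{enumerate}
\item[(i)] There is a Schwartz function $\tilde g$, independent of $f$, for which
\[
\|f-\tilde f\|_\infty\le K\,C_{\sd}\Big(\frac{c\pi}{\lambda}\Big)^r\le C_{\sd}\,C^r\Big(\frac{\lambda'}{\lambda}\Big)^r=:\mathcal D.
\]
\item[(ii)] The number of bits per Nyquist interval needed to store $\tilde q$ is at most
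\[
\lambda'\log_2(N^r+1)\le\lambda'\log_2\big(2(\lambda/\lambda')^r\big)=:\mathcal R.
\]
\end{enumerate}
Hence
\begin{equation}\label{eq:RD}
\mathcal D=2\,C_{\sd}\,C^r\,2^{-\mathcal R/\lambda'}.
\end{equation}
The constant $C>1$ is determined by the fixed kernel $g$. In particular, it is the same for all $f$, $r$, $\lambda$ and $\lambda'\ge c$.
\end{theorem}

\begin{remark}
Every $\rho<(\lambda-1)/2$ is covered, by taking $c=\min(\lambda',2)$. The statement in \cite{DS} does not mention $c$, but its proof assumes $\lambda'>c$ for a fixed $c>1$, and its constant depends on a cutoff adapted to $c$; see \cite[Lemma~2]{DS}. This dependence cannot be removed. Read as asserting one constant for all $\lambda'>1$, the statement is false, already for the greedy first order scheme. Proposition~\ref{prop:sharp} in the Appendix gives a counterexample and finds the true growth of the constant. It is not used in the proof of Theorem~\ref{thm:main}.
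\end{remark}

\begin{remark}
The near-optimal exponent of \cite{DS} is unaffected. Fix the scheme, let $\lambda\to\infty$, and take for $N$ the largest odd integer not exceeding $\lambda-1$. Then $1/N\le\lambda'-1<3/N$, so $\mathcal R=\log_2(2N^r)+o(1)$. With $c=\lambda'$, Proposition~\ref{prop:sharp}(a) gives $K=O(\log N)$. The first bound in (i) is then $O(\mathcal R\,2^{-\mathcal R})$.
\end{remark}

\begin{remark}
Part (i) uses only \eqref{eq:state} and the bound on $u$, so it holds for any alphabet. For $L$ equally spaced levels, the count $N^r+1$ in (ii) becomes $(L-1)N^r+1$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\begin{proof}
Let $T$ be the delay by one sample, acting on sequences by $(Th)_k=h_{k-1}$ and on functions by $(T\psi)(t)=\psi(t-1/\lambda)$. Then $\Delta=I-T$ and $S=\frac1N\sum_{|m|\le\rho}T^m$ act on both, and telescoping gives
\begin{equation}\label{eq:telescope}
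A:=T^\rho\Delta S=(I-T^N)/N.
\end{equation}

We first choose the kernel. The operator $S$ multiplies Fourier transforms by $s(\omega)=\frac1N\sum_{|m|\le\rho}\cos(m\omega/\lambda)$. For $|\omega|\le c\pi$ each cosine is positive, because $|m\omega/\lambda|\le\rho\pi/N<\pi/2$. So $\hat g/s^r$, extended by zero, is smooth and supported in $[-c\pi,c\pi]$. Its inverse Fourier transform $\tilde g$ is a Schwartz function with
\[
S^r\tilde g=g.
\]

For a bounded sequence $h$ and a Schwartz function $\psi$, write
\[
[h,\psi](t):=\frac1{\lambda'}\sum_{n\in\Z}h_{Nn}\,\psi(t-n/\lambda'),
\]
so that $\tilde f=[S^rq,\tilde g]$. Let $y_k:=f(k/\lambda)$. By \eqref{eq:sampling},
\[
[S^ry,\tilde g]=(S^rf)*\tilde g=f*(S^r\tilde g)=f*g=f.
\]
Subtracting and using \eqref{eq:state}, we get $f-\tilde f=[S^r\Delta^ru,\tilde g]=[A^rv,\tilde g]$, where $v:=T^{-r\rho}u$.

Shifting $n$ by one shows that $[T^Nh,\psi]=[h,T^N\psi]$. By \eqref{eq:telescope}, the same holds with $A$ in place of $T^N$. Therefore
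\begin{equation}\label{eq:cancel}
f-\tilde f=[v,A^r\tilde g]=[v,\Delta^rT^{r\rho}S^r\tilde g]=\Delta^rV,\qquad V:=[v,T^{r\rho}g],
\end{equation}
and $\tilde g$ has disappeared. The function $V$ is a sum of translates of $g$, so its spectrum lies in $[-c\pi,c\pi]$, and $\|V\|_\infty\le K\,C_{\sd}$ by \eqref{eq:K}. The mean value theorem and \eqref{eq:bernstein}, each applied $r$ times,\footnote{Only the value of the constant relies on \eqref{eq:bernstein}. With $\phi(t)=c\,g(ct)$ we have $g*\phi=g$, hence $V*\phi=V$ and $\|V^{(r)}\|_\infty\le\|\phi'\|_{L^1}^r\|V\|_\infty$. This already gives a bound of the form $\mathcal D$.} give
\[
\|\Delta^rV\|_\infty\le\lambda^{-r}\|V^{(r)}\|_\infty\le K\,C_{\sd}\,(c\pi/\lambda)^r.
\]
Since $c\le\lambda'$ and $K\le K^r$, this proves (i).

For (ii), $N^r\tilde q_n$ is a sum of $N^r$ signs, so it takes at most $N^r+1\le2N^r$ values. There are $\lambda'$ indices $n$ per Nyquist interval, which gives the stated rate. Finally, $2\cdot2^{-\mathcal R/\lambda'}=(\lambda'/\lambda)^r$, which is \eqref{eq:RD}.
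\end{proof}

\appendix
We show that the constant grows logarithmically as $\lambda'\to1$. The function $F$ below is a continuous version of Fej\'er's classical polynomials \cite[Ch.~VIII]{Z}. For the related problem of bounding a bandlimited function by its samples, see \cite{WB}.

\begin{proposition}\label{prop:sharp}
Let $1<\lambda'\le2$ and $\ell:=\log\frac{\lambda'}{\lambda'-1}$.
\begin{enumerate}
\item[(a)] For $c=\lambda'$, the kernel $g$ can be chosen with $K\le C_0\ell$, where $C_0$ is an absolute constant. The error in Theorem~\ref{thm:main} is then at most $C_0\,\ell\,C_{\sd}\,\pi^r(\lambda'/\lambda)^r$.
\item[(b)] Let $N=2\rho+1\ge\ell$ and $\lambda=N\lambda'$, and use the greedy first order scheme with $u_0=1/2$. There is an $f\in B_\pi$ such that
\[
\sup_t|f(t)-\tilde f(t)|\ge\frac{\ell-1}{8}\cdot\frac{\lambda'}{\lambda}
\]
for every $\tilde g$ that makes \eqref{eq:rec} converge for all $t$, even one chosen in terms of $f$.
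\end{enumerate}
\end{proposition}

\begin{proof}
For (a), fix a real, even Schwartz function $\varphi$ with $\varphi(0)=1$ and spectrum in $[-\pi,\pi]$. Put $\varepsilon:=(c-1)/2\le1/2$ and
\[
g(t):=\varphi(\varepsilon t)\,\frac{\sin((1+\varepsilon)\pi t)}{\pi t}.
\]
Then $\hat g$ is the indicator of $[-(1+\varepsilon)\pi,(1+\varepsilon)\pi]$ convolved with a smooth even function of integral one supported in $[-\varepsilon\pi,\varepsilon\pi]$, so $g$ is admissible. Moreover, $|g|$ is at most an absolute constant times $M(t):=(1+|t|)^{-1}(1+\varepsilon|t|)^{-1}$. Since $M$ decreases in $|t|$, for $0<h\le1$ we have
\[
h\sum_{n\in\Z}M(t-nh)\le2+\int_\R M=2+\frac{2\log(1/\varepsilon)}{1-\varepsilon}.
\]
As $\ell\ge\log2$ and $\log(1/\varepsilon)\le2\ell$, this proves (a).

For (b), let
\[
F(x):=\frac18\int_0^{\pi/\lambda'}\frac{\sin\omega x}{\pi-\omega}\,d\omega.
\]
The sine integral $\int_0^a\xi^{-1}\sin\xi\,d\xi$ lies in $[0,2)$ for all $a\ge0$. Substituting $\xi=\pi-\omega$ therefore gives
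\[
|F(n)|=\frac18\Big|\int_{\pi-\pi/\lambda'}^{\pi}\frac{\sin n\xi}{\xi}\,d\xi\Big|<\frac14,\qquad n\in\Z.
\]
Since $F$ vanishes at infinity, there is an integer $j$ with $|F(j-\rho/N)|<1/4$. Put $P(t):=F(\lambda't+j-\rho/N)$ and $f(t):=P(t)-P(t-1/\lambda)$. Explicitly,
\[
f(t)=\frac18\int_0^{\pi/\lambda'}\frac{2\sin(\omega/2N)}{\pi-\omega}\,\cos\big(\omega(\lambda't+j-\tfrac12)\big)\,d\omega.
\]
Thus $f\in L^2(\R)$ has spectrum in $[-\pi,\pi]$, vanishes at infinity, and is largest in modulus when $\lambda't+j=\frac12$. From $\frac{2\omega}{\pi N}\le2\sin\frac{\omega}{2N}\le\frac\omega N$ and $\int_0^{\pi/\lambda'}\frac{\omega\,d\omega}{\pi-\omega}=\pi(\ell-1/\lambda')$ we obtain
\begin{equation}\label{eq:size}
\frac{\ell-1}{4N}\le\|f\|_\infty\le\frac{\pi\ell}{8N}<1.
\end{equation}
In particular, $f\in B_\pi$.

Now quantize $f$, and let $Q_k:=\frac12+P(k/\lambda)-P(0)-u_k$. Then $Q_0=0$, and $\Delta Q=q$ by \eqref{eq:state}, so $Q_k$ is an integer with the parity of $k$. For $k=Nn+\rho$ we have $P(k/\lambda)=F(n+j)$, whence $|Q_k-\frac12|<\frac14+\frac14+1$ and $Q_k\in\{0,1\}$. Because $N$ is odd, $Q_{Nn+\rho}$ alternates between $0$ and $1$ as $n$ increases. Consequently
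\[
\tilde q_n=\frac1N\big(Q_{Nn+\rho}-Q_{N(n-1)+\rho}\big)
\]
satisfies $\tilde q_{n+1}=-\tilde q_n$. Whatever $\tilde g$ is, it follows that $\tilde f(t+m/\lambda')=-\tilde f(t)$ for all odd $m$, and so
\[
|f(t)+f(t+m/\lambda')|\le2\sup_x|f(x)-\tilde f(x)|.
\]
Letting $m\to\infty$ and using \eqref{eq:size} proves (b).
\end{proof}

\end{document}
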